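\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{openquestion}{Open question}

\newcommand{\DynFO}{\textup{\textsf{DynFO}}}
\newcommand{\DynProp}{\textup{\textsf{DynProp}}}
\newcommand{\PE}{\textnormal{\textsc{ParityExists}}}
\newcommand{\PEk}{\ensuremath{\PE_{\deg\le k}}}
\newcommand{\Ans}{\textnormal{\textsc{Ans}}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}

\title[The arity of parity exists queries]{The Arity of Parity Exists Queries:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a directed graph in which some nodes are red. Is there an odd number of nodes that have a red in-neighbour and in-degree at most~$k$? Vortmeier and Zeume proved that, for $k\ge 3$, quantifier-free update rules can maintain this query with auxiliary relations of arity~$k$, but not with relations of arity $k-1$.

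We give a short and self-contained proof of their theorem. For the lower bound, one application of the pigeonhole principle replaces both hypergraph Ramsey theory and an inclusion-exclusion construction. For the upper bound, two update rules and a bounded counter suffice.
\end{abstract}

\maketitle

\section{Introduction}

First-order logic cannot tell whether a set has odd size \cite{Ajt83,FSS84}. If the set changes by one element at a time, however, a single stored bit keeps track of the answer. The framework of Patnaik and Immerman \cite{PI97} captures this kind of computation: a program stores auxiliary relations, and logical formulas redefine them after each change of the input. First-order formulas give the class \DynFO, and quantifier-free formulas give its subclass \DynProp.

Vortmeier and Zeume \cite{VZ21} asked what happens when an existential quantifier is placed under the parity. Their query takes a directed graph with a set of red nodes, in which both edges and colours may change.
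\begin{quote}
\PE: Is there an odd number of nodes with a red in-neighbour?
\end{quote}
The variant \PEk{} counts only nodes of in-degree at most~$k$. Their main theorem determines the arity that quantifier-free programs need for this variant.

\begin{thm}[{\cite[Theorem 1.2]{VZ21}}]\label{thm:main}
Let $k\ge 3$. Then \PEk{} is in $k$-ary \DynProp. It is not in $(k-1)$-ary \DynProp, even if the auxiliary relations are initialised arbitrarily and all input graphs have in-degree at most~$k$.
\end{thm}

\begin{cor}[{\cite[Theorem 1.1]{VZ21}}]\label{cor:main}
\PE{} is not in \DynProp.
\end{cor}

The theorem also separates arity $k$ from arity $k-1$ for Boolean graph queries, for every $k\ge3$. Before, such separations for \DynProp{} were known up to arity three \cite{ZS15}, and for all arities when deletions are forbidden \cite{Zeu17}.

The contribution of this paper is a simpler proof of Theorem~\ref{thm:main}. It uses no external results.

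The main saving is in the lower bound. The proof in \cite{VZ21} applies a criterion of Schwentick, Vortmeier and Zeume \cite[Lemma~7.4]{SVZ18}. This criterion goes back to Zeume \cite{Zeu17} and rests on upper and lower bounds for hypergraph Ramsey numbers. To apply it, a family $\calB$ of $k$-sets is encoded in a graph with extra nodes for all smaller sets, and the encoding is verified by inclusion-exclusion.

We need neither step. First, we use the plain incidence graph of $\calB$. Vortmeier and Zeume consider this graph and set it aside, because colouring the elements of a set $B$ affects every set that meets~$B$. But if all elements start out red and we \emph{uncolour} those of $B$, then $B$ is the only set affected. Second, we compare two families instead of two tuples in one graph. This makes Ramsey theory unnecessary: a family on $n$ elements carries $\binom nk$ bits, and relations of arity $k-1$ store only $O(n^{k-1})$ bits on these elements. The method of counting the possible restrictions of a state is not new. Gelade, Marquardt and Schwentick \cite{GMS12} used it to show that alternating reachability is not in \DynProp. Our observation is that it gives the exact arity here.

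For the upper bound, the program in \cite[Section~3.1]{VZ21} has a relation for each possible number of red and of non-red arguments, and a case analysis for each of the four kinds of change. Ours has one parity relation per arity, one rule for colours and one rule for edges. The quantities we store, and the recurrence for colour changes, appear in \cite[Sections~4 and~5]{VZ21}, where they serve programs with first-order updates and with quasi-polynomial memory. (Section~5 there is based on discussions with Datta, Kulkarni and Mukherjee.) They are iterated differences of the query, as in Koch's approach to view maintenance \cite{Koc10}. We show that they also suffice without quantifiers, and that edge changes then need no case analysis.

\subsubsection*{Outline}
Section~\ref{sec:prelim} fixes the framework and constructs a bounded counter. Section~\ref{sec:main} proves the upper bound and then the lower bound. Section~\ref{sec:conclusion} concludes.

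\section{Preliminaries and counting up to a constant}\label{sec:prelim}

A \emph{coloured graph} $(V,E,R)$ consists of a finite set $V$ of nodes, a set $E\subseteq V^2$ of edges and a set $R\subseteq V$ of \emph{red} nodes.\footnote{As noted in \cite{VZ21}, one can drop $R$ and mark red nodes by self-loops. Our proofs carry over by reading $R(v)$ as $E(v,v)$ and otherwise ignoring loops.} We write $N(w)$ for the set of in-neighbours of $w$, and $\oplus$ for exclusive or. A \emph{change} inserts one tuple into $E$ or $R$, or deletes one. The entries of this tuple are the \emph{parameters} of the change. The set $V$ stays fixed.

A \emph{state} of a dynamic program consists of a coloured graph and a fixed finite number of auxiliary relations over $V$. For every auxiliary relation $T$ and each of the four kinds of change, the program has an \emph{update formula} $\varphi(\bar p;\bar x)$ over the input and auxiliary relations, with equality. After a change with parameters $\bar a$, the relation $T$ consists of those $\bar b$ for which $\varphi(\bar a;\bar b)$ held in the old state. The program \emph{maintains} a Boolean query if a designated nullary relation \Ans{} gives the correct answer after every sequence of changes. The query is in \emph{$k$-ary} \DynProp{} if some such program has quantifier-free update formulas and auxiliary relations of arity at most~$k$.

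Initially $E$ and $R$ are empty. In the upper bound, so are all auxiliary relations. In the lower bound, their initial content is arbitrary.

We adopt two conventions for writing programs. First, we assume that every change alters the input, since an update formula can test this and otherwise keep the old value. Second, a prime denotes the value after the change. An update formula may mention $E'$ and $R'$, and also $T'$ if the update formulas of $T$ have already been given. Substituting the definitions of the primed relations introduces no quantifiers.

Our program has to know in-degrees up to a constant. As in \cite{GMS12,ZS15,VZ21}, we use a list for this purpose. We store the lengths of its open intervals, following the treatment of regular languages in \cite{GMS12}.

\begin{lem}\label{lem:count}
For every $k$, the unary relations
\[
\{w : |N(w)|>i\}\quad\text{and}\quad\{w : |N(w)\cap R|>i\},\qquad 0\le i\le k,
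\]
can be maintained with quantifier-free update formulas and auxiliary relations of arity at most three.
\end{lem}

\begin{proof}
We first treat one set $U\subseteq V$, initially empty, under insertions and deletions of single elements. List the elements of $U$ in the order of their latest insertion, between two end markers $s,t\notin V$. For $x\in V\cup\{s\}$ and $y\in V\cup\{t\}$, let $g(x,y)$ be the number of entries strictly between $x$ and $y$ if both occur in the list and $x$ precedes $y$. Otherwise let $g(x,y)=\infty$. In particular, $g(s,t)=|U|$.

An inserted element $v$ is placed just before $t$, so
\[
g'(v,t)=0,\qquad g'(x,v)=g(x,t),\qquad g'(x,t)=g(x,t)+1\qquad(x\ne v),
\]
and all other values stay the same. If $v$ is deleted, then all values with an argument $v$ become $\infty$, and
\[
g'(x,y)=\min\{g(x,y),\ g(x,v)+g(v,y)\}\qquad(x,y\neq v).
\]
Indeed, the sum is $g(x,y)-1$ if $x,v,y$ occur in the list in this order, and it is $\infty$ otherwise.

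The program stores, for each $i\le k$, whether $g(x,y)\le i$. The rules above give quantifier-free update formulas for these conditions, because $\min\{a,b\}\le i$ means $a\le i\vee b\le i$, and $a+b\le i$ means $\bigvee_{j=0}^{i}(a\le j\wedge b\le i-j)$. The markers occupy no argument position, so each $i$ requires one binary, two unary and one nullary relation. We store the nullary one in negated form, as $|U|>i$. Then all relations are initially empty.

Now give each relation an extra argument $w$, and run the construction for all sets $U=N(w)$ in parallel. Do the same for all sets $U=N(w)\cap R$. A change of the colour of $v$, or of an edge leaving $v$, alters each of these sets by at most the element $v$. To decide whether $v$ enters the set, leaves it, or does neither, the update formula compares the old and new values of $E(v,w)$, or of $E(v,w)\wedge R(v)$, respectively.
\end{proof}

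\section{The arity of ParityExists under quantifier-free updates}\label{sec:main}

Call a node $w$ \emph{covered} if $N(w)\cap R\neq\emptyset$, and \emph{active} if $|N(w)|\le k$. Thus \PEk{} asks for the parity of the number of active covered nodes. Theorem~\ref{thm:main} is the combination of Propositions~\ref{prop:upper} and~\ref{prop:lower} below. Corollary~\ref{cor:main} follows, since on graphs of in-degree at most $k$ a program for \PE{} also maintains \PEk, and $k$ can be chosen larger than the arity of the program.

\subsection{Maintaining the query with arity \texorpdfstring{$k$}{k}}

\begin{prop}\label{prop:upper}
For every $k\ge 3$, the query \PEk{} is in $k$-ary \DynProp.
\end{prop}

\begin{proof}
Let $\tau_0(w)$ state that $w$ is active and covered. For $1\le j\le k+1$, let $\tau_j(w,x_1,\dots,x_j)$ state that
\begin{itemize}
\item $w$ is active,
\item $x_1,\dots,x_j$ are distinct in-neighbours of $w$, of any colour, and
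\item no other in-neighbour of $w$ is red.
\end{itemize}
Besides the relations of Lemma~\ref{lem:count}, the program stores the $j$-ary relations
\[
P_j(\bar x)=\bigoplus_{w\in V}\tau_j(w,\bar x),\qquad 0\le j\le k.
\]
They are initially empty, and $P_0$ is the answer bit \Ans. An active node does not have $k+1$ in-neighbours, so $\tau_{k+1}$ is always false. Accordingly, we read $P_{k+1}$ as false.

\subsubsection*{Changing the colour of a node $v$}
We claim that, for $0\le j\le k$,
\begin{equation}\label{eq:flip}
\tau_j'(w,\bar x)=\tau_j(w,\bar x)\oplus\tau_{j+1}(w,\bar x,v).
\end{equation}
We may assume that $w$ is active and that $x_1,\dots,x_j$ are distinct in-neighbours of $w$, as otherwise all three terms are false. Let $Y=N(w)\setminus\{x_1,\dots,x_j\}$. Then $\tau_j(w,\bar x)$ says that $Y$ contains no red node, or, for $j=0$, that it contains one. Changing the colour of $v$ flips this statement exactly if $v\in Y$ and $Y\setminus\{v\}$ contains no red node. This is the condition $\tau_{j+1}(w,\bar x,v)$, which proves the claim. Summing \eqref{eq:flip} over all $w$ gives the update rule
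\[
P_j'(\bar x)=P_j(\bar x)\oplus P_{j+1}(\bar x,v).
\]

\subsubsection*{Changing an edge $(v,w)$}
Only the summand for $w$ can change, so
\[
P_j'(\bar x)=P_j(\bar x)\oplus\tau_j(w,\bar x)\oplus\tau_j'(w,\bar x).
\]
It remains to express $\tau_j$ without quantifiers, since priming all relation symbols then expresses $\tau_j'$. The relations of Lemma~\ref{lem:count} tell whether $w$ is active and whether it is covered. The second item in the definition of $\tau_j$ is a conjunction of inequalities and atoms $E(x_i,w)$. Given the second item, the third says that $|N(w)\cap R|$ is at most the number of red nodes among $x_1,\dots,x_j$, that is,
\[
\bigvee_{I\subseteq\{1,\dots,j\}}\Big(|N(w)\cap R|\le |I|\ \wedge\ \bigwedge_{i\in I}R(x_i)\Big).
\]
This is again quantifier-free in the relations of Lemma~\ref{lem:count}. All stored relations have arity at most $\max\{k,3\}=k$.
\end{proof}

\subsection{Inexpressibility with arity \texorpdfstring{$k-1$}{k-1}}

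Two states with the same node set \emph{agree on} a set $X$ of nodes if each input and auxiliary relation contains the same tuples over $X$ in both states. This includes the nullary relations, so such states give the same answer. The next observation is a special case of the substructure lemma of \cite{GMS12,ZS15}.

\begin{lem}\label{lem:local}
If two states of a quantifier-free program agree on $X$, then they still agree on $X$ after the same change with parameters from $X$ is applied to both.
\end{lem}

\begin{proof}
This is clear for the input relations. Whether a tuple over $X$ belongs to an updated auxiliary relation is decided by a Boolean combination of atoms. Their arguments are entries of that tuple or parameters of the change, so they lie in $X$. Hence each atom has the same value in both states.
\end{proof}

\begin{prop}\label{prop:lower}
For every $k\ge1$, the query \PEk{} is not in $(k-1)$-ary \DynProp, even with arbitrary initialisation and on graphs of in-degree at most~$k$.
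\end{prop}

\begin{proof}
Suppose that a quantifier-free program maintains the query with $r$ auxiliary relations of arity at most $k-1$. Choose $n$ with $\binom nk>rn^{k-1}$, and a set $X$ of size $n$. Let $V$ be the disjoint union of $X$ and the set $\binom Xk$ of its $k$-element subsets. For a family $\calB\subseteq\binom Xk$, let $G_\calB$ be the graph on $V$ with
\[
R=X\qquad\text{and}\qquad E=\{(x,B) : x\in B\in\calB\}.
\]
Its in-degrees are at most $k$, and its covered nodes are the members of $\calB$. Let $\calS_\calB$ be the state of the program after $G_\calB$ has been built by insertions, in some order.

The restriction of the input relations to $X$ does not depend on $\calB$. The restriction of the auxiliary relations to $X$ is described by at most $rn^{k-1}$ bits. As there are $2^{\binom nk}>2^{rn^{k-1}}$ families, there are two families $\calB\ne\calC$ such that $\calS_\calB$ and $\calS_\calC$ agree on $X$. By symmetry, assume that some set $B$ lies in $\calB\setminus\calC$.

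Starting from each of the two states, uncolour the $k$ elements of $B$ in the same order. By Lemma~\ref{lem:local}, the two runs give equal answers before these changes, and equal answers after them. However, every $k$-set other than $B$ keeps a red element; see Figure~\ref{fig:lower}. So the number of covered nodes drops by one in $G_\calB$ and stays the same in $G_\calC$. The correct answer therefore flips in exactly one of the two runs, a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.7,
  v/.style={circle,draw,fill=black!15,inner sep=0pt,minimum size=7pt},
  every label/.style={font=\scriptsize}]
\node[v,fill=red,label=above:{$1$}] (a1) at (0,1.3) {};
\node[v,label=above:{$2$}] (a2) at (1,1.3) {};
\node[v,label=above:{$3$}] (a3) at (2,1.3) {};
\node[v,fill=red,label=above:{$4$}] (a4) at (3,1.3) {};
\node[v,label=below:{$\{1,2\}$}] (b12) at (0,0) {};
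\node[v,label=below:{$B=\{2,3\}$}] (b23) at (1,0) {};
\node[v,label=below:{$\{2,4\}$}] (b24) at (2,0) {};
\node[v,label=below:{$\{3,4\}$}] (b34) at (3,0) {};
\foreach \p/\q in {a1/b12,a2/b12,a2/b23,a3/b23,a2/b24,a4/b24,a3/b34,a4/b34}
  \draw[-latex,thick] (\p) -- (\q);
\node at (-0.6,1.3) {$X$};
\node at (-0.6,0) {$\calB$};
\end{tikzpicture}
\caption{A graph $G_\calB$ for $k=2$ after the elements of $B$ have been uncoloured. Only $B$ has ceased to be covered. Isolated nodes are omitted.}\label{fig:lower}
\end{figure}

The proof also applies to programs with built-in relations of any arity, because these are the same in all states $\calS_\calB$.

\section{Conclusion}\label{sec:conclusion}

The two halves of the proof explain the arity $k$ in the same way. The effect of a colour change is recorded in a relation with one more argument, and this process ends at $k$ arguments because an active node has at most $k$ in-neighbours. It cannot end earlier, because uncolouring $k$ nodes reveals one of $\binom nk$ independent bits.

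Lemma~\ref{lem:local} fails once quantifiers are allowed, so our argument says nothing about first-order updates. In particular it leaves the following question from \cite{VZ21}, which is listed as unresolved in \cite{DKTVZ26}.

\begin{openquestion}
Does \PE{} belong to \DynFO?
\end{openquestion}

\end{document}
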